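\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\bC}{\mathbb{C}}\newcommand{\bZ}{\mathbb{Z}}\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bP}{\mathbb{P}}\newcommand{\bT}{\mathbb{T}}\newcommand{\bH}{\mathbb{H}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}\newcommand{\cT}{\mathcal{T}}\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}\newcommand{\ff}{\mathfrak{f}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bt}{\mathbf{t}}\newcommand{\bJ}{\mathbf{J}}\newcommand{\one}{\mathbf{1}}
\newcommand{\si}{\sigma}\newcommand{\ii}{\sqrt{-1}}
\newcommand{\hgt}{\operatorname{ht}}\newcommand{\Bx}{\operatorname{Box}}
\newcommand{\Res}{\operatorname*{Res}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
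\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Mirror symmetry for toric 3-orbifolds fibered over a line]{All Genus Open-Closed Mirror Symmetry for Toric 3-Orbifolds Fibered over a Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Remodeling Conjecture of Bouchard-Klemm-Mari\~no-Pasquetti to toric 3-orbifolds which need not be Calabi-Yau, and prove the extension. The target is any semi-projective toric 3-orbifold with a toric map to the affine line whose zero fiber is reduced. No positivity is assumed. Its open-closed Gromov-Witten invariants relative to an inner or outer Aganagic-Vafa brane are computed in all genera by topological recursion on a mirror curve. The function $x$ of the recursion is the Landau-Ginzburg potential of the general fiber, and the form $y\,dx$ receives a correction given by the Moyal exponential of $x$. The correction vanishes in the Calabi-Yau case.
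\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
The Remodeling Conjecture \cite{BKMP09,BKMP10} expresses the open Gromov-Witten invariants of a toric Calabi-Yau 3-orbifold through the Eynard-Orantin invariants \cite{EO07} of its mirror curve. Eynard and Orantin treated smooth targets \cite{EO15}. Fang, Liu and Zong proved the conjecture for $[\bC^3/G]$ \cite{FLZ1} and then for semi-projective targets \cite{FLZ2}. Together with Yu they have since included descendants \cite{FLYZ1}, as well as inner and multiple branes with fractional framings \cite{FLYZ2}. There are also versions for non-toric Calabi-Yau 3-folds of type $D$ \cite{FLM,FL}. For targets which are not Calabi-Yau, the closest results concern the projective line and footballs \cite{FLZ3,YZ,LYZ}.

A toric Calabi-Yau 3-orbifold carries a monomial $\pi$, equal to $z_1z_2z_3$ in each chart, which exhibits it as a degeneration of $(\bC^*)^2$. An Aganagic-Vafa brane is a family of real 2-tori over a ray in the $\pi$-plane, collapsing to a circle in the double locus of $\pi^{-1}(0)$. This construction makes sense for a toric degeneration of any toric surface. In this paper we prove a remodeling theorem in that generality.

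\subsection{Statement of the main result and outline of the proof}
Let $\cY$ be a semi-projective toric 3-orbifold, and let $\pi:\cY\to\bC$ be a toric morphism with reduced zero fiber and general fiber $\cS$. Besides the Calabi-Yau case $\cS=(\bC^*)^2$, examples include $\bP^1\times\bC^2$, the blow-up of $\bP^2\times\bC$ at a fixed point, and every semistable projective toric degeneration of a toric surface.

The equivariant Landau-Ginzburg potential of $\cY$ has the form
$$
X_3H(X_1,X_2)+x,\qquad x=f(X_1,X_2)-u_1\log X_1-u_2\log X_2,
$$
where $H$ and $f$ are Laurent polynomials depending on parameters $q$, and $x$ is the potential of $\cS$. The ratio $u_2/u_1$ is the framing, which we take to be irrational. We run the topological recursion on the curve $H=0$ with this function $x$, and with $y$ defined by $dx\wedge dy=d\log X_1\wedge d\log X_2$. Two modifications are needed.
\begin{itemize}
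\item In genus $g\geq1$ the form $\omega_{g,1}$ contains an explicit extra term $\eta_g$, read off from the Moyal exponential $\exp_\star(-x/z)$. The same exponential defines a mirror map $\bt(q,\hbar)$.
\item Outside the nef case of Section \ref{sec:Bgeo}, certain ends of the curve are replaced by standard disks, and $\bt(q,\hbar)$ may contain descendants.
\end{itemize}
Let $F_{g,n}(\bt)$ be the genus $g$, $n$-boundary open Gromov-Witten potential of an inner or outer brane in $\cY$, defined by localization. Let $\check F_{g,n}(q)$ be the corresponding expansion of $\omega_{g,n}$. We prove the following.

\medskip
\noindent{\bf Theorem \ref{thm:main}.} {\it For every $n\geq1$,}
$$
\sum_{g\geq0}\hbar^{2g}\check F_{g,n}(q)=\sum_{g\geq0}(-1)^{g-1+n}\hbar^{2g}F_{g,n}\big(\bt(q,\hbar)\big).
$$

If $\cY$ is Calabi-Yau, then $f=0$, the $\eta_g$ vanish for $g\geq 1$, and $\bt$ is the usual mirror map. For $\cY=[\bC^3/G]$ one obtains the main theorem of \cite{FLZ1}; see Remark \ref{rem:special}.

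The proof has three steps.
\begin{enumerate}
\item[1.] (\emph{Loop equations}) The descendant correlators satisfy local loop equations at each isolated fixed point of the torus preserving $\pi$. A connected curve lies in one fiber of $\pi$, so correlators with $n\geq2$ are supported at these points.
\item[2.] (\emph{The zero fiber}) The Laplace transform identifies the vectors which are supported at these points and vanish at $z=\infty$ with normalized differentials on the mirror curve.
\item[3.] (\emph{The general fiber}) The one-point correlators restrict to $\lambda_g$-integrals on $\cS$. We compute these by the Moyal exponential, which accounts for $\eta_g$.
\end{enumerate}

\subsection{Remarks on the hypotheses and on earlier work}
One would like a statement for all toric 3-folds, with the uncorrected recursion. Example \ref{ex} shows that the correction cannot be omitted. Proposition \ref{prop:sharp} shows that a smooth target with non-reduced zero fiber has a chart whose two-point function comes from no compact curve of the kind used here. We do not treat $n=0$, or curves which dominate the base of a fibration over $\bP^1$.

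We use Givental's formula \cite{Giv,Zo}, its relation to topological recursion \cite{DOSS,Mil}, the toric mirror theorem \cite{CCIT}, and the $\lambda_g$ formula \cite{FP}. The comparison by Laplace transform follows \cite{EO15,FLZ1,FLZ2}, and the trivalent case of Lemma \ref{lem:vertex} is a computation of \cite{FLZ1}. Our recursion is a blobbed recursion \cite{BS} with one-point blobs only, like the logarithmic recursion of \cite{ABDKS}. That $\lambda_g$ insertions quantize the mirror of a surface was found by Bousseau for logarithmic invariants \cite{Bou}; see also \cite{KSU}. Mirror maps depending on $\hbar$ appear in \cite{ACDKV}.

\subsection{Overview of the paper}
Section \ref{sec:geo} describes $\cY$ and its mirror. Section \ref{sec:A} collects the facts we need about descendant invariants and defines the mirror map and $F_{g,n}$. Section \ref{sec:curve} constructs the compactified mirror curve and the forms $\eta_g$. Section \ref{sec:B} defines $\check F_{g,n}$ and proves the theorem.

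\section{Toric degenerations and their mirrors}\label{sec:geo}

\subsection{The A-model geometry}
Let $N=\bZ^3$, and call the third coordinate $\hgt(b)$ of $b\in N$ its height. Let $\Sigma$ be a simplicial fan with a lattice point, called a generator, chosen on each ray. Let $\cY$ be the associated toric orbifold. We assume that $\cY$ is semi-projective, so that the support $|\Sigma|$ is convex of dimension 3, and that
\begin{equation}\label{eq:hyp}
\text{every generator has height $0$ or $1$.}
\end{equation}
Condition \eqref{eq:hyp} says that the character $\hgt$ defines a morphism $\pi:\cY\to\bC$ with reduced zero fiber. We have $\pi^{-1}(\bC^*)=\cS\times\bC^*$, where the fan of $\cS$ consists of the cones of height $0$. Let $\bT'$ be the kernel of $\pi$ on the torus $\bT=N\otimes\bC^*$.

Let $\si$ be a 3-cone with generators $b_1,b_2,b_3$ and chart $[\bC^3/G_\si]$. Write $b=\sum c_i(b)b_i$, and let $\{b\}=\sum\{c_i(b)\}b_i$ be the fractional part. The fractional parts of lattice points form the set $\Bx(\si)$, which has $|G_\si|$ elements. An equivariant parameter $u\in N\otimes\bC$ gives tangent weights $w_i=c_i(u)$. Unless stated otherwise,
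$$
u=(u_1,u_2,0),\qquad u_1,u_2\text{ linearly independent over }\bQ.
$$
There are three kinds of 3-cones:
\begin{itemize}
\item \emph{trivalent}, with heights $(1,1,1)$ and $w_1+w_2+w_3=0$;
\item \emph{univalent}, with heights $(0,1,1)$ and $w_2+w_3=0$;
\item \emph{horizontal}, with heights $(0,0,1)$ and $w_3=0$.
\end{itemize}
The first two kinds are the isolated fixed points of $\bT'$, and we call them \emph{isolated}. A horizontal cone gives a $\bT'$-fixed line which meets $\cS$ at a fixed point.

A \emph{leg} is a 2-cone whose generators both have height $1$. Its \emph{ends} are the one or two 3-cones containing it, and they are isolated. At an end we number the generators so that the leg is spanned by $b_2,b_3$ and $\det(b_1,b_2,b_3)>0$. Then $w_2/w_1$ and $w_3/w_1$ are irrational.

Fix a leg and an Aganagic-Vafa brane on it. The invariant disks centered at an end $\si$ are indexed by
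$$
\cV_\si=\{v\in N:\ \hgt(v)=0,\ c_1(v)>0,\ 0\leq c_2(v)<1\}.
$$
The disk $v$ has degree $c_1(v)$ and twisted sector $\{v\}$. Put $z_v=-w_1/c_1(v)$, and let $\cV$ be the disjoint union of the $\cV_\si$ over the ends.

\subsection{The B-model geometry}\label{sec:Bgeo}
Fix a finite set $\cA\subset N\cap|\Sigma|$ of nonzero points of height at most $1$ which contains the generators. We say that we are in the \emph{nef case} if $\sum_ic_i(e)\leq1$ for all $e\in\cA$ and all $\si$. When $\cA$ consists of the generators, this means that $-K_\cY$ is nef.

Choose convex functions $\gamma_1,\dots,\gamma_\fp$ on $|\Sigma|$, given on each $\si$ by integral linear functions $\gamma_l^\si$, whose nef divisor classes form a basis of $H^2(\cY;\bQ)$. Their sum is strictly convex. Let $q$ consist of variables $q_1,\dots,q_\fp$ and of one variable $q_e$ for each $e\in\cA$ which is not a generator. Write $q^{\gamma(b)}=\prod_lq_l^{\gamma_l(b)}$. Put $a_e=q^{\gamma(e)}$ for generators and $a_e=q_eq^{\gamma(e)}$ otherwise. Define $H$, $f$, $x$, $W$ and $\Omega$ by
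\begin{gather*}
\sum_{e\in\cA}a_eX^e=X_3H(X_1,X_2)+f(X_1,X_2),\qquad x=f-u_1\log X_1-u_2\log X_2,\\
W=X_3H+x,\qquad \Omega=d\log X_1\wedge d\log X_2.
\end{gather*}
The mirror curve is $C_q=\{H=0\}\subset(\bC^*)^2$. We write $d\Phi\wedge dx=\{\Phi,x\}\Omega$.

Each $\si$ gives rescaled monomials $t^b=q^{\gamma^\si(b)}X^b$; put $t_i=t^{b_i}$. Then $a_eX^e=a_e^\si t^e$, where $a_e^\si=1$ for $e=b_1,b_2,b_3$, and $a_e^\si$ is a nonconstant monomial in $q$ for all other $e$. We also put
$$
x^\si=f-\sum_iw_i\log t_i=x-\kappa_\si,\qquad \kappa_\si=\sum_l\gamma_l^\si(u)\log q_l.
$$

Let $\partial_i=X_i\partial/\partial X_i$, and let
$\star=\exp\frac\hbar2(\overleftarrow{\partial_1}\overrightarrow{\partial_2}-\overleftarrow{\partial_2}\overrightarrow{\partial_1})$
be the Moyal product. Then
\begin{equation}\label{eq:star}
\exp_\star(-x/z)=e^{-x/z}\sum_{g\geq0}\hbar^{2g}\sum_{j}z^{-j}P_{g,j}.
\end{equation}
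The inner sum is finite, and $P_{g,j}$ is homogeneous of degree $j$ in the derivatives of $x$, hence in $u_1$, $u_2$ and the monomials of $f$. For $g\leq1$ the nonzero terms are $P_{0,0}=1$ and
$$
P_{1,2}=\tfrac18(x_{11}x_{22}-x_{12}^2),\qquad
P_{1,3}=-\tfrac1{24}(x_{11}x_2^2-2x_{12}x_1x_2+x_{22}x_1^2),
$$
where subscripts on $x$ denote the derivatives $\partial_i$.

\section{A-model topological string}\label{sec:A}

\subsection{Descendant invariants}
In this subsection $u\in N\otimes\bC$ is generic, so $u_3\neq0$. Restriction to the fixed points identifies the equivariant Chen-Ruan cohomology with
$$
\bH=\bigoplus_\si\bigoplus_{h\in\Bx(\si)}\bC\one_{\si,h}.
$$
Let $\phi_a,\phi^a$ be dual bases. For $\bt\in\bH[z][[q]]$ vanishing at $q=0$, put
$$
J_{g,n}(\bt)=\sum_{\beta,k,a_1,\dots,a_n}\frac{\prod_lq_l^{\gamma_l\cdot\beta}}{k!}
\Big\langle\frac{\phi_{a_1}}{-z_1-\psi},\dots,\frac{\phi_{a_n}}{-z_n-\psi},\bt(\psi)^k\Big\rangle_{g,n+k,\beta}
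\phi^{a_1}\otimes\dots\otimes\phi^{a_n}.
$$
We include the unstable terms $-z+\bt(z)$ in $J_{0,1}$ and $-\sum_a\phi_a\otimes\phi^a/(z_1+z_2)$ in $J_{0,2}$. The input $\bt$ may depend on further formal parameters.

By localization, the stable terms of each $q$-coefficient are rational in $z_j$. In the component $\si$ their poles lie at $0$ and at positive rational multiples of the weights of compact curves through $\si$. Statements about growth in $z$ refer to each $q$-coefficient.

Let $\alpha=(\si,\chi)$ run over pairs of a 3-cone and a character of $N/\sum\bZ b_i$. Fix logarithms of the $w_i$. Define $\Theta_\alpha:\bH((z))\to\bC((z))$ to be zero on the components other than $\si$, and
$$
\Theta_\alpha(\one_{\si,h})=\frac{\chi(h)}{|G_\si|}\prod_iw_i^{c_i(h)-\frac12}
\exp\Big(\sum_{k\geq1}\frac{(-1)^{k+1}B_{k+1}(c_i(h))}{k(k+1)}\Big(\frac z{w_i}\Big)^k\Big),
$$
where $B_k$ is the Bernoulli polynomial. We apply $\Theta_\alpha$ to rational functions by expanding them at $z=0$. The $\Theta_\alpha$ together form an isomorphism.

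Given a local coordinate $\zeta$ with $x=\nu+\zeta^2/2$, let $p\mapsto\bar p$ be the involution $\zeta\mapsto-\zeta$. The formal Laplace transform $L\theta=(2\pi z)^{-1/2}\int e^{-x/z}\theta$ is given by
$$
L(\zeta^{2k}d\zeta)=(2k-1)!!\,z^ke^{-\nu/z},\qquad L(\zeta^{2k+1}d\zeta)=0\qquad(k\in\bZ).
$$
In particular $L(\zeta^{-2}d\zeta)=-e^{-\nu/z}/z$. The transform is injective on forms which are odd under the involution. It satisfies $L(d\Phi)=L(\Phi\,dx)/z$, and it commutes with differentiation in parameters at fixed $x$.

We use Givental's formula for toric orbifolds \cite{Giv,Zo}, whose $R$-matrix is normalized by the theorem of Tseng \cite{Ts}, in the following form. Part (iv) is the identification of its graph sum with the local topological recursion \cite[Theorem 3.7]{DOSS}, \cite{Mil}. A descendant input $\bt$ changes only the base point and the dilaton leaves of the graph sum.

\begin{theorem}\label{thm:Giv}
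There is a point $\tau=\tau(\bt)\in\bH[[q]]$ with the following properties. Let $S(z)=1+O(1/z)$ be the $S$-operator at $\tau$, with the sign of $z$ reversed. Let $e_\alpha$ be the idempotents of the quantum product at $\tau$, and let $\nu_\alpha$ be the canonical coordinates, normalized to vanish at $q=0$. Put $\Delta_\alpha=1/(e_\alpha,e_\alpha)$, $S_\alpha=\Delta_\alpha^{1/2}Se_\alpha$, and $\cT=S\,\bH[z^{\pm1}][[q]]$.
\begin{enumerate}
\item[(i)] $\Theta_\beta S_\alpha\in e^{-\nu_\beta/z}(\delta_{\alpha\beta}+z\,\bC[[q,z]])$.
\item[(ii)] $J_{0,2}=-\sum_\alpha S_\alpha(z_1)\otimes S_\alpha(z_2)/(z_1+z_2)$. If $\partial$ is a logarithmic derivative in $q$, then in the component $(\si_1,\si_2)$,
$$
\Big(\partial-\frac{\partial\kappa_{\si_1}}{z_1}-\frac{\partial\kappa_{\si_2}}{z_2}\Big)J_{0,2}
=\sum_{\alpha=(\si,\chi)}\partial(\nu_\alpha+\kappa_\si)\frac{S_\alpha(z_1)\otimes S_\alpha(z_2)}{z_1z_2}.
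$$
\item[(iii)] The tangent space to the Lagrangian cone at $J_{0,1}$ is $S\,\bH[z][[q]]$, and it contains $J_{0,1}/z$. For $(g,n)\neq(0,2)$, $J_{g,n}$ lies in $\cT^{\otimes n}$. The $\bt$-derivatives of every $J_{g,n}$ lie in $\cT^{\otimes n}$.
\item[(iv)] Fix $\alpha$ and take $\nu=\nu_\alpha$. Let $\omega^\alpha_{g,n}$ be the odd form obtained by applying $L^{-1}\Theta_\alpha$ to the first variable of $J_{g,n}$, where $J_{0,2}$ is expanded for $|z_1|<|z_2|$. Define $\omega^{\alpha\alpha}_{g,n}$ likewise using the first two variables, where the singular term $-e^{-\nu/z_1-\nu/z_2}/(z_1+z_2)$ is sent to $d\zeta_1d\zeta_2/(\zeta_1-\zeta_2)^2$. Then for $2g-2+n\geq-1$,
$$
\frac1{dx^2}\Big(\omega^{\alpha\alpha}_{g-1,n+1}(p,\bar p,z_2,\dots,z_n)+
\sum_{\substack{g_1+g_2=g\\K\sqcup K'=\{2,\dots,n\}}}
\omega^\alpha_{g_1,|K|+1}(p,z_K)\,\omega^\alpha_{g_2,|K'|+1}(\bar p,z_{K'})\Big)
$$
is a power series in $x-\nu_\alpha$.
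\end{enumerate}
\end{theorem}

The same statements hold for a semi-projective toric surface, with two factors in the product defining $\Theta_\alpha$.

\subsection{Restriction to $u_3=0$}
We call $\alpha=(\si,\chi)$ isolated or horizontal according to the kind of $\si$. Let $\cT_-$ consist of the elements of $\cT$ which are $O(1/z)$ and whose horizontal components vanish.

\begin{proposition}\label{prop:limit}
The series $J_{g,n}$, $\tau$ and $S$ are regular at $u_3=0$, and there they satisfy the following.
\begin{enumerate}
\item[(a)] For $n\geq2$, the component $(\si_1,\dots,\si_n)$ of $J_{g,n}$ vanishes if some $\si_j$ is horizontal.
\item[(b)] The horizontal part of $J_{g,1}(\bt)$ is the genus $g$ one-point function of $\cS$ at $\bt|_\cS$, with $(-1)^g\lambda_g$ inserted. The operator $S$ restricts to that of $\cS$.
\item[(c)] For isolated $\alpha$, the series $\nu_\alpha$ and $S_\alpha$ are regular. Parts (i), (ii), (iv) of Theorem \ref{thm:Giv} hold with isolated indices only, and
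$$
\cT_-=\bigoplus_{\alpha\ \mathrm{isolated}}z^{-1}\bC[z^{-1}][[q]]\,S_\alpha .
$$
\end{enumerate}
\end{proposition}

\begin{proof}
Each component of the $\bT'$-fixed locus retracts to one $\bT$-fixed point. So the description of $\bH$ remains valid near $u_3=0$. The evaluation maps are proper because $\cY$ is semi-projective. Hence the expansions of $J_{g,n}$ and $S$ at $z_j=\infty$, the point $\tau$ and the quantum product are defined by push-forward without localization, and they are regular. The denominators in $z_j$ are monic, so the rational functions themselves are regular too.

The class $J_{g,n}$ is supported where $\pi$ takes the same value on all $n$ factors. A $\bT'$-equivariant class has the same restriction to all points of a fixed line. Moving a horizontal point to the fiber $\pi=1$ takes it off the support, which proves (a).

Over $\bC^*$ the moduli space of stable maps is the product of that of $\cS$ with $\bC^*$. It has the dual Hodge bundle as an additional obstruction bundle. This proves (b).

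At $q=0$ the product is still semisimple, because $c_3(h)=0$ for $h\in\Bx(\si)$ when $\si$ is horizontal. So the $e_\alpha$ are regular. The $\Delta_\alpha$ are regular as well, being the coefficients of $\sum\phi_a\otimes\phi^a$. For isolated $\alpha$ they are nonzero at $q=0$, so $S_\alpha$ is regular, and then $\nu_\alpha$ is regular by (i).

By (a) and (ii), the tensor $\sum\Delta_\alpha\,Se_\alpha\otimes Se_\alpha$ has only isolated components. The $Se_\alpha$ form a basis. Comparing ranks, $\Delta_\alpha=0$ for horizontal $\alpha$, and the remaining $Se_\alpha$ span the isolated components. Since $S^{\pm1}$ preserve the condition $O(1/z)$, part (c) follows.
\end{proof}

From now on $u_3=0$.

\subsection{The mirror map}
For a 3-cone $\si$ and $b\in N$ with $\hgt(b)\geq0$, define the rational function
$$
\Pi_b(z)=\prod_iz^{\lfloor c_i(b)\rfloor}\frac{\Gamma(w_i/z+c_i(b))}{\Gamma(w_i/z+\{c_i(b)\})}.
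$$
It satisfies
\begin{equation}\label{eq:Pi}
\Pi_{b+b_i}=(w_i+c_i(b)z)\,\Pi_b,\qquad \Pi_{\{b\}}=1.
\end{equation}
For $b\in N\cap|\Sigma|$ put
$$
I_b=\sum_\si q^{\gamma(b)-\gamma^\si(b)}\sum_{(k_e)}\prod_e\frac{(-a_e^\si/z)^{k_e}}{k_e!}\;
\Pi_{b+\sum k_ee}(z)\,\one_{\si,\{b+\sum k_ee\}},
$$
where $e$ runs over $\cA\setminus\{b_1,b_2,b_3\}$ and $k_e\geq0$. If $\hgt(b)\geq1$, the horizontal components of $I_b$ contain the factor $w_3=0$. If $\hgt(b)=0$, they form the analogous series for $\cS$.

\begin{theorem}[\cite{CCIT}]\label{thm:CCIT}
The vector $-zI_0$ lies on the Lagrangian cone of $\cY$, and every $I_b$ is tangent to the cone there.
\end{theorem}

The first assertion is the mirror theorem for the extended $I$-function. The second follows by adjoining $b$ to the extension data, which may be any finite family in $N\cap|\Sigma|$, and differentiating in the new variable.

By convexity, $P_{g,j}$ is a $\bC[q]$-linear combination of terms $q^{\gamma(b)}X^b$ with $b\in|\Sigma|$ of height $0$. Let $I[P_{g,j}]$ be the same combination of the $I_b$. Define
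\begin{equation}\label{eq:mirror}
I^{(g)}=\sum_jz^{-j}I[P_{g,j}],\qquad I^\hbar=\sum_g\hbar^{2g}I^{(g)},\qquad
\bt(q,\hbar)=z+[-zI^\hbar]_+,
\end{equation}
where $[\ ]_+$ is the polynomial part at $z=\infty$. From now on $S$, $\nu_\alpha$ and $\cT$ are those of the input $\bt(q,0)$. Thus $J_{0,1}(\bt(q,0))=-zI_0$ and $I_b\in\cT$.

\begin{lemma}
In the nef case, $\bt(q,\hbar)$ does not depend on $z$.
\end{lemma}

\begin{proof}
Each term of $I^\hbar-1$ is a multiple of $z^{-k}\Pi_b$, where $k\geq1$ and $b$ is a sum of at most $k$ elements of $\cA$. So $\sum c_i(b)\leq k$. The degree of $\Pi_b$ is at most $\sum\lfloor c_i(b)\rfloor$, and it is smaller if some $c_i(b)$ is a positive integer. Hence it is less than $k$.
\end{proof}

\subsection{Open potentials}
For $v\in\cV_\si$ and a vector $J(z)$, let $J[v]$ be the coefficient of $\one_{\si,\{v\}}$ evaluated at $z=z_v$. Define the disk factor
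\begin{equation}\label{eq:disk}
D(v)=\frac1{|G_\si|\,\big(c_2(v)w_1-c_1(v)w_2\big)\,\Pi_v(z_v)}.
\end{equation}
A factor $w_i+cz_v$ with $c\in\bQ$ vanishes only for $i=1$ and $c=c_1(v)$. So $D(v)$ is finite and nonzero, and $z_v$ is not a pole of the stable terms of $J_{g,n}$ or of any $\Pi_b$.

As in \cite{KL,BC,Ro}, we define the open invariants by the localization formula, in which invariant disks are attached to a closed curve:
\begin{equation}\label{eq:F}
F_{g,n}(\bt)=\sum_{v_1,\dots,v_n\in\cV}J_{g,n}(\bt)[v_1,\dots,v_n]\prod_{j=1}^nD(v_j)\,E_{v_j}(p_j).
\end{equation}
Here $E_v(p_j)$ is a symbol recording the $j$-th boundary.

At a trivalent end, \eqref{eq:F} is the formula of \cite[Section 5.2]{FLZ1}, up to the signs of the disk factors. At a smooth univalent end, with $k=c_1(v)$, we have $1/D(v)=-k\,w_2\prod_{j=1}^k(jw_1/k)$. Up to sign, this is the order of the automorphism group of the disk times the weights of its deformations.

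\section{The mirror curve and its compactification}\label{sec:curve}

\subsection{Vertices, necks and caps}\label{sec:neck}
Let $\si$ be isolated, and put $\epsilon=\hgt(b_1)$. In the coordinates $t$, setting $q=0$ gives
$$
C_\si=\{\epsilon t_1+t_2+t_3=0\},\qquad x^\si=(1-\epsilon)t_1-\sum_iw_i\log t_i.
$$
The curve $C_\si$ is an unramified abelian cover, of degree $|G_\si|$, of $\bP^1$ minus $2+\epsilon$ points. The zeros of $dx$ are simple. They are the projections $p_\alpha$, $\alpha=(\si,\chi)$, of the critical points $t^b=\chi(b)\prod w_i^{c_i(b)}$ of $W$.

The form $dx$ has simple poles at the punctures which belong to legs; for the leg spanned by $b_2,b_3$ these lie over $t_1=0$. If $\si$ is univalent, $dx$ also has poles of order at least $2$ over $t_1=\infty$. We call these punctures \emph{irregular}. Let $\bar C_\si$ be the smooth compactification of $C_\si$. Compact subsets of $C_\si$ deform into $C_q$ for small $q$.

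Now consider a leg with an end $\si$. Put $T=t_1/t_3^\epsilon$ and $Y=-t_2/t_3$, so that
$$
\Omega=|G_\si|^{-1}d\log T\wedge d\log Y,\qquad dx=df-w_1\,d\log T-w_2\,d\log Y.
$$
Choose a basis $n_0,n_1$ of the lattice of height $0$ with $b_2-b_3=mn_0$ and $c_1(n_1)=1/r$, where $m,r>0$. Then $|G_\si|=rm$. Put $Y_0=t^{n_0}$ and $\rho=t^{n_1}$. If there is a second end $\si'$, let $\rho'$ be its monomial $t^{-n_1}$. Then $\rho\rho'$ is a nonconstant monomial in $q$.

Every monomial of $f$, and every monomial of $X_3H/t_3$ other than $1$ and $-Y$, is a power of $Y_0$ times a nonconstant monomial in $\rho,\rho',q$. To see this, use the coordinates of $\si$ when $c_1(e)\geq0$ and those of $\si'$ otherwise. If $\si$ is the only end, then $c_1\geq0$ on $|\Sigma|$.

So $H=0$ has $m$ solutions $Y_0$ near $Y=1$, holomorphic in $\rho,\rho',q$. They form the \emph{neck} of the leg. It is a union of $m$ annuli which degenerate to nodes at $q=0$, or of $m$ disks if there is one end. On the neck $dx$ is a unit times $d\rho/\rho$.

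The deformed compact parts and the necks glue to a surface whose boundary lies over the circles $|t_1|=R$ of the univalent cones, for some large $R$. A collar of this boundary has a unique identification with the collar in $C_\si$ which is close to the identity and preserves $x^\si$. We use it to attach the \emph{caps} $\{|t_1|\geq R\}\subset\bar C_\si$.

The result is a holomorphic family of compact nodal curves $\hat C_q$, possibly disconnected. The components of $\hat C_0$ are the $\bar C_\si$. The form $dx$ is meromorphic, its periods are constant, and its zeros are the $p_\alpha$ with $\alpha$ isolated.

\begin{lemma}
In the nef case, for small $q$ with nonzero coordinates, $\hat C_q$ is the smooth compactification of $C_q$.
\end{lemma}

\begin{proof}
At a univalent cone the nef condition reads $c_1(e)\leq1-\hgt(e)$. So $X_3H/t_3$ and $f/t_1$ are holomorphic in $1/\rho$. By the implicit function theorem the identification of collars extends over the caps, and $\hat C_q$ compactifies a union of components of $C_q$.

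The nef condition also implies that the cones with generators of height $1$ subdivide the Newton polygon of $H$. Hence the poles of $dx$ on $\hat C_q$ account for all punctures of $C_q$. Every component of $C_q$ has a puncture, so none is missed.
\end{proof}

For $v\in\cV_\si$ we now interpret $E_v$ as the function
\begin{equation}\label{eq:E}
E_v=t^v\,Y^{-c_2(v)-w_2/z_v}\,e^{f/z_v}
\end{equation}
on the neck, using the principal branch near $Y=1$. On each component of the neck it is a constant, independent of $q$, times $e^{x^\si/z_v}$. A regular function on the neck is uniquely the sum of a locally constant function and a series in the $E_v$, $v\in\cV$. If $\theta$ is $dx$ times such a function, let $[\theta]_v$ be the coefficient of $dE_v$ in $\theta$.

\subsection{Differentials of the second kind}
The \emph{A-cycles} are the circles of the necks, together with the classes in $H_1(\bar C_\si;\bC)$ on which all antiholomorphic forms vanish. A differential is \emph{normalized} if its A-periods vanish.

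A normalized regular section of the dualizing sheaf of $\hat C_0$ is zero. The same then holds for small $q$, and modulo any power of the ideal $(q)$. Hence there is a normalized fundamental bidifferential $B$, and it depends holomorphically on $q$ \cite{Fay}.

Choose coordinates $\zeta_\alpha$ with $x=x(p_\alpha)+\zeta_\alpha^2/2$. Let $\theta^\alpha$ be the normalized differential whose only polar part is $\zeta_\alpha^{-2}d\zeta_\alpha$. Put $\cD\theta=d(\theta/dx)$. The $\cD^j\theta^\alpha$ span the normalized differentials whose poles lie at the $p_\alpha$ and have odd polar parts. Let $\cN$ be the $q$-adic completion of their span.

We will use two standard identities:
\begin{equation}\label{eq:Rauch}
(\cD_1+\cD_2)B=-\sum_\alpha\theta^\alpha\otimes\theta^\alpha,\qquad
\partial B=\sum_\alpha\partial\big(x(p_\alpha)\big)\,\theta^\alpha\otimes\theta^\alpha .
\end{equation}
The second is Rauch's formula, in which $\partial$ is a derivative in $q$ at fixed $x$. In each identity both sides are normalized and have the same poles.

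On the neck let $B_0=d\xi_1d\xi_2/(\xi_1-\xi_2)^2$, with $\xi=e^{-x^\si/(rw_1)}$, if the two points lie on the same component, and let $B_0=0$ otherwise. Then $B-B_0$ is regular there, and $B_0$ is annihilated by $\cD_1+\cD_2$ and by $\partial$.

\subsection{The corrected Liouville form}
Choose local solutions of $dx\wedge dy_{g,j}=P_{g,j}\Omega$, and put
\begin{equation}\label{eq:eta}
\eta_g=\sum_j\cD^j\big(y_{g,j}\,dx|_{C_q}\big).
\end{equation}
Thus $\eta_0=y\,dx$. We need $\eta_g$ only near the $p_\alpha$ and on the neck.

Near $p_\alpha$ we take any solutions holomorphic in $q$. They exist because $dx$ does not vanish there as a form on $(\bC^*)^2$. The even part of $\eta_g$ is holomorphic, and another choice changes only the even part.

On the neck we take the formal solution of the form $c(q)\log Y+\sum_{b\neq0}c_b(q)X^b$. It exists and is unique. Indeed, $\{\cdot,x-f\}$ sends $\log Y$ to a nonzero constant and multiplies each $X^b$, $b\neq0$, by a nonzero constant, while $\{\cdot,f\}$ raises the order in $\rho,\rho',q$. This solution is the same for both ends.

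\section{B-model topological string}\label{sec:B}

\subsection{Topological recursion and B-model potentials}
Put $\omega_{0,1}=\eta_0$ and $\omega_{0,2}=B$. For $2g-2+n>0$ define
\begin{equation}\label{eq:TR}
\begin{aligned}
\omega_{g,n}(p_1,\dots,p_n)={}&\sum_\alpha\Res_{p\to p_\alpha}
\frac{\int_{\bar p}^{p}B(p_1,\cdot)}{2(\eta_0(p)-\eta_0(\bar p))}
\Big(\omega_{g-1,n+1}(p,\bar p,p_2,\dots,p_n)\\
&\qquad\qquad+{\sum}'\,\omega_{g_1,|K|+1}(p,p_K)\,\omega_{g_2,|K'|+1}(\bar p,p_{K'})\Big)\\
&+\delta_{n,1}\Big(\eta_g(p_1)-\sum_\alpha\Res_{p\to p_\alpha}\eta_g(p)\int_{p_\alpha}^pB(p_1,\cdot)\Big).
\end{aligned}
\end{equation}
The sum $\sum'$ is over $g_1+g_2=g$ and $K\sqcup K'=\{2,\dots,n\}$, omitting the terms containing $\omega_{0,1}$. The first two lines are the recursion of \cite{EO07}, and the last line is $\eta_g$ with its poles removed. Holomorphic even parts do not contribute to the residues, so the choices made near the $p_\alpha$ do not matter.

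The B-model potentials are
$$
\check F_{g,n}(q)=\sum_{v_1,\dots,v_n\in\cV}[\omega_{g,n}]_{v_1,\dots,v_n}\prod_{j=1}^nE_{v_j}(p_j),
$$
with $B-B_0$ in place of $\omega_{0,2}$. In other words, $\check F_{g,n}$ is the primitive of $\omega_{g,n}$ on the neck, with the terms of winding zero discarded.

\subsection{Oscillatory integrals and Laplace transform}
In all formal integrals at $\alpha=(\si,\chi)$ we replace $x$ by $x^\si$ minus its critical value at $q=0$. Let $\int_\alpha$ denote the formal Gaussian integral at the critical point $\alpha$ of $W$. For isolated $\alpha$,
\begin{equation}\label{eq:osc}
\Theta_\alpha I_b=(2\pi z)^{-3/2}\int_\alpha e^{-W/z}q^{\gamma(b)}X^b\,\Omega\wedge d\log X_3 .
\end{equation}
Indeed, expanding in the $a_e^\si$ reduces the right side to products of integrals $\int e^{-t_i/z}t_i^{w_i/z+c}\,d\log t_i$. Their expansions are the Stirling series of $z^{w_i/z+c}\Gamma(w_i/z+c)$.

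Let $L_\alpha$ be the Laplace transform at $p_\alpha$. For a differential $\theta$ defined near the $p_\alpha$, let $\ff(\theta)\in\bH((z))[[q]]$ be the vector with no horizontal components such that
$$
\Theta_\alpha\ff(\theta)=\ii\,L_\alpha\theta\qquad\text{for all isolated }\alpha.
$$
Then $\ff(\cD\theta)=\ff(\theta)/z$.

Let $\nabla=\{\cdot,x\}/\{H,x\}$ be the derivative with respect to $H$ along the level sets of $x$. For $b=(b',k)$ with $k\geq0$, choose $A$ locally with $\{A,x\}=X^{b'}$, and put
$$
\Phi_b=q^{\gamma(b)}\nabla^kA|_{C_q},\qquad \varpi_b=z^kd\Phi_b.
$$
If $k\geq1$, then $\Phi_b$ is a rational function independent of the choice of $A$, since $\nabla A=X^{b'}/\{H,x\}$. Note that $\nabla^kA|_{C_q}$ is the derivative $(-\partial_\mu)^k$ at $\mu=0$, taken at fixed $x$, of the restriction of $A$ to $\{H+\mu=0\}$. In particular the even part of $\Phi_b$ at $p_\alpha$ is holomorphic.

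\begin{lemma}\label{lem:reduce}
For a suitable choice of the signs of the $\zeta_\alpha$, the isolated part of $I_b$ is $\ff(\varpi_b)$. The critical value used in $L_\alpha$ is $\nu_\alpha$.
\end{lemma}

\begin{proof}
Let $\nu$ be that critical value. Extend $\zeta=\zeta_\alpha$ to a neighborhood of $p_\alpha$ in $(\bC^*)^2$. Then $(x,\zeta)$ are coordinates, and the curve is the zero set of $s_2=x-\nu-\zeta^2/2$. Define $s_1$ by $X_3H=(s_1-1)s_2$. Then $W=\nu+\zeta^2/2+s_1s_2$, and
$$
X^{b'}\Omega\wedge d\log X_3=\partial_\zeta A\;d\zeta\wedge ds_2\wedge\frac{ds_1}{s_1-1}.
$$
Suppose $k=0$. Integrating over $s_1,s_2$ turns \eqref{eq:osc} into
$$
\pm\ii\,q^{\gamma(b)}\sum_{j\geq0}z^jL_\alpha(\partial_x^j\partial_\zeta A\;d\zeta).
$$
On the curve $dA=\partial_\zeta A\,d\zeta+\partial_xA\,dx$, and $L_\alpha(\partial_xA\,dx)=zL_\alpha(d\,\partial_xA)$. By iteration, the sum over $j$ equals $L_\alpha(dA)$. The sign is independent of $b$, and we fix it by the choice of $\zeta_\alpha$. For $k\geq1$, replace $H$ by $H+\mu$ and apply $(-z\partial_\mu)^k$.

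By \eqref{eq:osc}, $e^{\nu/z}\Theta_\alpha I_0$ is a unit of $\bC[[q,z]]$. By Theorem \ref{thm:Giv}(i) and (iii), $e^{\nu_\alpha/z}\Theta_\alpha I_0$ lies in this ring as well. So $\nu=\nu_\alpha$.
\end{proof}

Since $L(y\,dx)=zL(dy)$ and $\{-y_{g,j},x\}=P_{g,j}$, it follows that
\begin{equation}\label{eq:feta}
\ff(\eta_g)\text{ is the isolated part of }-zI^{(g)}.
\end{equation}

\begin{lemma}\label{lem:vertex}
At $q=0$, the vectors $z\,\ff(\theta^\alpha)$, $\alpha=(\si,\chi)$, are independent of $z$ and form a basis of the component $\si$ of $\bH$.
\end{lemma}

\begin{proof}
Let $h\in\Bx(\si)$. By Lemma \ref{lem:reduce}, on $\bar C_\si$ we have $\ff(\varpi_h)=\one_{\si,h}$. We show that this vector equals $z\,\ff(\theta)$, where $\theta$ is a combination of the $\theta^\alpha$ with constant coefficients. The lemma then follows by counting dimensions.

Suppose $\hgt(h)\leq1$. It is enough to find $\theta=d\Phi$, where $\Phi$ has simple poles at the $p_\alpha$ and no other poles.
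\begin{itemize}
\item If $\hgt(h)=0$, take $\Phi=dA/dx$. In the trivalent case $h=0$, and $A$ is a multiple of $\log Y$. In the univalent case $h=c_1(h)b_1$, and $A$ is a multiple of $t^h$, or of $\log t_1$ if $h=0$.
\item If $\hgt(h)=1$, take $\Phi=\Phi_h$. It is a multiple of $t^h/(w_1t_2-w_2t_1)$ in the trivalent case, and of $t^h/(t_3(t_1-w_1))$ in the univalent case.
\end{itemize}
These functions are bounded at the punctures because $0\leq c_i(h)<1$.

If $\hgt(h)=2$, then $\si$ is trivalent and all $c_i(h)>0$. Take $\theta=\Phi_h\,dx$. It has double poles without residue at the $p_\alpha$, and it is holomorphic at the punctures. The deck group acts on it by the character $h$. The corresponding eigenspace of $H^1(\bar C_\si)$ has dimension one, being the cohomology of a rank one local system on $\bP^1$ with three nontrivial monodromies. This eigenspace contains the complex conjugate of the holomorphic form $\Phi_{h'}dx$, where $h'=b_1+b_2+b_3-h$. So $\theta$ is normalized.
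\end{proof}

\begin{lemma}\label{lem:growth}
The $q$-coefficients of $\ff(\theta^\alpha)$ are rational in $z$ and are $O(1/z)$.
\end{lemma}

\begin{proof}
Fix an isolated $\si$, and expand $\theta^\alpha$ in $q$ at fixed $x^\si$. This commutes with the Laplace transforms at $\si$. Each coefficient is a normalized meromorphic differential on $\bar C_\si$ without residues. It is holomorphic on the caps and on the necks which are disks. Its polar parts at the $p_\beta$ are odd. Its polar parts at the nodes are finite combinations of forms $e^{kx^\si/w_1}dx$ with $k>0$, by the description of the necks.

The forms $\cD^j\theta^\beta|_{q=0}$ have the required property by Lemma \ref{lem:vertex}. It remains to treat the normalized differential $\theta$ whose only polar part is $e^{kx^\si/w_1}dx$ at one node. The form $(\cD-k/w_1)\theta$ is normalized, and its only poles are double poles without residue at the $p_\beta$. So it is a constant combination of the $\theta^\beta|_{q=0}$. Hence $\ff(\theta)$ is a constant vector times $z^{-1}(1/z-k/w_1)^{-1}$.
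\end{proof}

\begin{lemma}\label{lem:congr}
Let $b\in N\cap|\Sigma|$ with $\hgt(b)\geq1$. There are $c_{b\alpha}\in\bC[z^{\pm1}][[q]]$ such that, to every finite order in $q$,
$$
\varpi_b\equiv\sum_\alpha c_{b\alpha}\theta^\alpha
$$
modulo the image under $\cD-1/z$ of differentials regular on the necks.
\end{lemma}

\begin{proof}
Work modulo a power of $(q)$. Near a neck, $X_3\{H,x\}/t_3$ is a unit, and $q^{\gamma(b)}X^b/t_3^{\hgt(b)}$ is regular by the argument of Section \ref{sec:neck}. So $\Phi_b$ is regular on the necks. Its $q$-coefficients at fixed $x^\si$ are rational functions on $C_\si$ with poles only at the $p_\alpha$. Hence it extends over the caps, with poles at the irregular punctures.

Thus $d\Phi_b$ is normalized, and its poles lie at the irregular punctures and at the $p_\alpha$, where the polar parts are odd. Subtract a combination of the forms $\cD^j\theta^\alpha\equiv z^{-j}\theta^\alpha$ to obtain a form $\theta$ which is regular at the $p_\alpha$.

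Now $\theta\equiv z\cD\theta$. The form $\cD\theta$ is of the same kind as $d\Phi_b$. Its poles at the irregular punctures have lower order than those of $\theta$, because $dx$ has a pole of order at least $2$ there. After finitely many repetitions we reach a normalized regular form, which is zero.

The $\ff(\theta^\alpha)$ are independent by Lemma \ref{lem:vertex}. So the coefficients found for different powers of $(q)$ are compatible.
\end{proof}

\begin{proposition}\label{prop:S}
For isolated $\alpha$ we have $S_\alpha=\ii\,z\,\ff(\theta^\alpha)$. Consequently $\ff:\cN\to\cT_-$ is bijective.
\end{proposition}

\begin{proof}
For isolated $\si$ and $h\in\Bx(\si)$, put $b=h+\sum_{c_i(h)=0}b_i$. This point lies in the interior of $\si$, so $I_b|_{q=0}$ is a nonzero constant times $\one_{\si,h}$. By Lemmas \ref{lem:reduce} and \ref{lem:congr}, $I_b=\sum_\alpha c_{b\alpha}\ff(\theta^\alpha)$. For these $b$ the matrix $(c_{b\alpha})$ is square, and it is invertible at $q=0$ by Lemma \ref{lem:vertex}. So it is invertible over $\bC[z^{\pm1}][[q]]$, and $\ff(\theta^\alpha)\in\cT$.

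By Lemma \ref{lem:growth}, the vector $\ff(\theta^\alpha)+\ii\,S_\alpha/z$ lies in $\cT_-$. Its image under each $e^{\nu_\beta/z}\Theta_\beta$, with $\beta$ isolated, has no pole at $z=0$. By Theorem \ref{thm:Giv}(i) and Proposition \ref{prop:limit}(c), it is zero.
\end{proof}

\subsection{Expansion on a neck}

\begin{lemma}\label{lem:open}
Let $v\in\cV$. Then $[\theta]_v=D(v)\,\ff(\theta)[v]$ for $\theta\in\cN$, and $[\eta_g]_v=D(v)\,(-zI^{(g)})[v]$.
\end{lemma}

\begin{proof}
Let $v\in\cV_\si$, and set $z=z_v$. We have $[\cD\theta]_v=[\theta]_v/z$. By \eqref{eq:eta}, Lemma \ref{lem:congr}, and the invertibility of $(c_{b\alpha})$, it suffices to prove
\begin{equation}\label{eq:goal}
[\varpi_b]_v=D(v)\,I_b[v].
\end{equation}
For $\hgt(b)=0$ we use here the formal solution $A$ on the neck.

Work in the coordinates $t$, treat the $a_e^\si$ as independent variables, and let $\cO=\bC[Y_0^{\pm1}]((\rho))[[a_e^\si]]$. For any $b=(b',k)\in N$ with $k\geq0$, let $\Lambda(b)$ be the coefficient $[\varpi_b]_v$ formed with $t^b$ in place of $q^{\gamma(b)}X^b$. We have
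$$
[\theta]_v=\frac1{|G_\si|c_1(v)}\Res\frac\theta{E_v},
$$
where $\Res$ is the sum of the residues in $\rho$ on the $m$ components.

By \eqref{eq:E}, $E_v^{-1}$ is the unit $e^{-f/z}\in\cO$ times a monomial whose exponent in $Y$ is irrational. So the de Rham complex of $E_v^{-1}\cO$ is exact, monomial by monomial. It follows that the residue on the curve of a primitive $d^{-1}\omega$ of a 2-form $\omega$ in this complex is well defined. Since $d(zE_v^{-1}dA)=E_v^{-1}\{A,x\}\Omega$, we get
$$
\Lambda(b)=\frac{(-z\partial_\mu)^k}{z|G_\si|c_1(v)}\ \Res_{H+\mu=0}\ d^{-1}\big(E_v^{-1}t^{b'}\Omega\big)\Big|_{\mu=0}.
$$
We claim that
\begin{equation}\label{eq:GKZ}
-z\,\partial\Lambda(b)/\partial a_e^\si=\Lambda(b+e).
\end{equation}
If $\hgt(e)=0$, this comes from the factor $e^{-f/z}$. If $e=(e',1)$, the derivative of $\Res d^{-1}\omega$ in $a_e^\si$ is $-\Res(t^{e'}\omega/dH)$. This is also the derivative of $\Res d^{-1}(t^{e'}\omega)$ in $\mu$, which proves the claim.

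Let $\Lambda_0(b)$ be the value of $\Lambda(b)$ when the variables $a_e^\si$ vanish. By \eqref{eq:GKZ} and Taylor's formula, \eqref{eq:goal} follows once we show that $\Lambda_0(b)=D(v)\Pi_b(z_v)$ when $\{b\}=\{v\}$, and that $\Lambda_0(b)=0$ otherwise. The vanishing follows from the action of the deck group of $C_\si$.

Insert coefficients $a_i$, close to $1$, in front of the three terms $t_i$ of $X_3H+f$. Rescaling $t$ shows that $\Lambda_0(b)$ is multiplied by $\prod a_i^{-w_i/z-c_i(b)}$. Equation \eqref{eq:GKZ} holds for these coefficients too. Hence $\Lambda_0$ satisfies the recursion \eqref{eq:Pi}.

Apply this recursion to pass from $b$ and from $\{b\}$ to their coordinatewise maximum. The factors met on the way from $b$ are $w_i+cz_v$ with $c<0$, and they are nonzero. So $\Lambda_0(b)=\Lambda_0(\{b\})\Pi_b(z_v)$.

Finally take $b=v$. To leading order in $\rho$,
$$
A=\frac{t^v}{|G_\si|\,(c_2(v)w_1-c_1(v)w_2)},
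$$
and on the curve $t^v=E_v$ to the same order. So $\Lambda_0(v)=D(v)\Pi_v(z_v)$, which gives $\Lambda_0(\{v\})=D(v)$.
\end{proof}

\subsection{The general fiber}
Define $\bJ_{g,n}$ by
\begin{equation}\label{eq:bJ}
\sum_g\hbar^{2g}\bJ_{g,n}=\sum_g(-1)^{g-1+n}\hbar^{2g}J_{g,n}\big(\bt(q,\hbar)\big).
\end{equation}

\begin{proposition}\label{prop:fiber}
The horizontal parts of $\bJ_{g,1}$ and of $-zI^{(g)}$ are equal.
\end{proposition}

\begin{proof}
We may assume that horizontal cones exist, so that $\cS$ is a semi-projective surface. In this proof $\Theta_\alpha$, $\nu_\alpha$, $\cT$ and $I^\hbar$ refer to $\cS$. By Proposition \ref{prop:limit}(b), the horizontal part $J^\lambda$ of $\sum\hbar^{2g}\bJ_{g,1}$ is the one-point function of $\cS$ with $\hbar^{2g}\lambda_g$ inserted in genus $g$.

Write $\sum\beta_gt^{2g}=(t/2)/\sin(t/2)$, and define the functional
$$
\cE(\Phi)=\int_0^\infty\Phi(s)\,ds-\sum_{g\geq1}\beta_g\hbar^{2g}\Phi^{(2g-1)}(0).
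$$
Let $\cP$ be the set of series $\cE(e^{-U(s)/z})$, where $U\in\bC[[q,\hbar^2,s]]$, $U(0)\in(q,\hbar^2)$, and $U'(0)$ is a unit. The integral is expanded formally at $s=0$. Replacing $s$ by $-s$ shows that $\cP=-\cP$.

\smallskip
\emph{Step 1: $-\Theta_\alpha J^\lambda\in\cP$.} First let the target be a point, with input $\sum t_kz^k$. Let $U(s)$ be the inverse function of $s=U-\sum t_kU^k/k!$. The genus zero one-point function is $-\int_0^\infty e^{-U/z}ds$. This follows by differentiating in $t_k$ and using
$$
\langle\!\langle\tau_k\tau_l\rangle\!\rangle_0=\frac{U(0)^{k+l+1}}{k!\,l!\,(k+l+1)}.
$$
The $\lambda_g$ formula \cite{FP} says that $\langle\lambda_g\prod\tau_{k_i}\rangle_g=\beta_g\langle\tau_0^{2g}\prod\tau_{k_i}\rangle_0$. So the genus $g$ one-point function is obtained from the genus zero one by applying $\beta_g\partial_{t_0}^{2g}$. Since $\partial_{t_0}U=\partial_sU$, the sum over all genera is $-\cE(e^{-U/z})$.

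For $\cS$, apply Givental's formula to $\cS\times\bC$. By Mumford's formula, its graph sum is that of $\cS$ with the Hodge class of the factor $\bC$ at each vertex \cite{Giv}. When the weight of $\bC$ tends to zero, only trees remain, and each vertex carries its $\lambda_g$.

Under $e^{\nu_\alpha/z}\Theta_\alpha$ the marked leaf becomes a sum of two terms. The first is the insertion $1/(-z-\psi)$ at a vertex labeled $\alpha$. The second is an edge whose free end is labeled $\alpha$ and has $\psi=z$. The second terms, together with the dilaton leaf, sum all branches that can be attached to a vertex labeled $\alpha$.

Thus $e^{\nu_\alpha/z}\Theta_\alpha J^\lambda$ is the one-point function of a point with this sum as input. Its dilaton shift is $-cz$ for a unit $c$, and its vertices have the weights $c^{2-2g-n}$. These factors replace $U(s)$ by $U(s/c)$, and $e^{-\nu_\alpha/z}$ adds a constant to $U$. Both operations preserve $\cP$, and so does the substitution $\bt=\bt(q,\hbar)$.

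\smallskip
\emph{Step 2: $z\Theta_\alpha I^\hbar\in\cP$.} By \eqref{eq:star} and the two-dimensional version of \eqref{eq:osc},
$$
z\Theta_\alpha I^\hbar=\frac1{2\pi}\int_\alpha\exp_\star(-x/z)\,\Omega,
$$
where the integral is taken at a critical point of $x$ on $(\bC^*)^2$. Choose Darboux coordinates $\xi_1,\xi_2$, affine in $\log X$ and centered at this point, such that the quadratic part of $x$ is a multiple of $s=(\xi_1^2+\xi_2^2)/2$.

We use the quantum Birkhoff normal form; see \cite{CV}. Give $\xi_i$ degree $1$ and $\hbar$ degree $2$. The operator $\hbar^{-1}[s,\cdot]_\star$ is the Poisson bracket with $s$. It is semisimple in each degree, and its kernel consists of the functions of $s$ and $\hbar$. So successive conjugations $\exp(\hbar^{-1}[\Phi,\cdot]_\star)$, with $\Phi$ even in $\hbar$ and of degree at least $3$, take $x$ to $U_\star(s)$. Here $U\in\bC[[q,\hbar^2,s]]$, and $U_\star$ is formed with $\star$-powers of $s$.

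The conjugations do not change the integral, since a $\star$-commutator is a sum of derivatives at each order in $\hbar$. Moreover \cite{BFFLS}
$$
\exp_\star(-\mu s)=\frac{\exp\big(-\frac{2s}\hbar\tan\frac{\hbar\mu}2\big)}{\cos\frac{\hbar\mu}2},
\qquad\text{so}\qquad
\frac1{2\pi}\int\exp_\star(-\mu s)\,\Omega=\frac{\hbar/2}{\sin\frac{\hbar\mu}2}=\cE(e^{-\mu s}).
$$
Differentiating in $\mu$ gives the same identity with any power of $s$ inserted. Put $\mu=U'(0)/z$ and expand the higher terms of $U$. We obtain $z\Theta_\alpha I^\hbar=\pm\cE(e^{-U/z})$.

\smallskip
\emph{Step 3: comparison.} The vectors $J^\lambda$ and $-zI^\hbar$ lie in $\cT[[\hbar^2]]$. They agree at $\hbar=0$ by Theorem \ref{thm:CCIT}, and they have the same polynomial part by \eqref{eq:mirror}. Suppose that they agree modulo $\hbar^{2g}$, and let $Z$ be the coefficient of $\hbar^{2g}$ in their difference.

The integral $\int_0^\infty e^{-U/z}ds$ determines $U$. Its linearization in $U$ is a bijection from $\bC[[q,s]]$ to $e^{-\nu_\alpha/z}\bC[[q,z]]$. Hence the series $U$ from Steps 1 and 2 agree modulo $\hbar^{2g}$, and $\Theta_\alpha Z\in e^{-\nu_\alpha/z}\bC[[q,z]]$ for all $\alpha$.

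On the other hand, $Z$ lies in $\cT$ and is $O(1/z)$. So it is a combination of the $S_\alpha$ with coefficients in $z^{-1}\bC[z^{-1}][[q]]$. Theorem \ref{thm:Giv}(i) gives $Z=0$.
\end{proof}

\subsection{All genus open-closed mirror symmetry}

\begin{theorem}\label{thm:main}
Let $\cY$ be a semi-projective toric 3-orbifold satisfying \eqref{eq:hyp}, with an Aganagic-Vafa brane on any leg, and let $u_1,u_2$ be linearly independent over $\bQ$. For every $n\geq1$,
$$
\sum_{g\geq0}\hbar^{2g}\check F_{g,n}(q)=\sum_{g\geq0}(-1)^{g-1+n}\hbar^{2g}F_{g,n}\big(\bt(q,\hbar)\big).
$$
Moreover $\ff^{\otimes n}(\omega_{g,n})=\bJ_{g,n}$ when $n\geq2$ and $(g,n)\neq(0,2)$.
\end{theorem}

\begin{proof}
We construct forms $\omega'_{g,n}$ from the A-model and show that they satisfy \eqref{eq:TR}.

\smallskip
1. \emph{Global forms.} Let $n\geq2$ and $(g,n)\neq(0,2)$. By Theorem \ref{thm:Giv}(iii) and Proposition \ref{prop:limit}(a), $\bJ_{g,n}\in\cT_-^{\otimes n}$. By Proposition \ref{prop:S}, it equals $\ff^{\otimes n}(\omega'_{g,n})$ for a unique $\omega'_{g,n}\in\cN^{\otimes n}$.

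For $n=1$, the vector $\bJ_{g,1}+zI^{(g)}$ lies in $\cT$. It is $O(1/z)$ by \eqref{eq:mirror}, and it has no horizontal part by Proposition \ref{prop:fiber}. So it equals $\ff(\theta_g)$ with $\theta_g\in\cN$, and $\theta_0=0$. Put $\omega'_{g,1}=\eta_g+\theta_g$. By \eqref{eq:feta}, $\ff(\omega'_{g,1})$ is the isolated part of $\bJ_{g,1}$.

Put $\omega'_{0,2}=B$. Apply the Laplace transform to the first identity in \eqref{eq:Rauch}, and use Proposition \ref{prop:S}. With the conventions of Theorem \ref{thm:Giv}(iv) for the singular term, this gives
$$
\ff^{\otimes2}(B)=\sum_\alpha\frac{S_\alpha(z_1)\otimes S_\alpha(z_2)}{z_1+z_2}=\bJ_{0,2}.
$$

2. \emph{Loop equations.} The equations of Theorem \ref{thm:Giv}(iv) are unchanged when each $J_{g,n}$ is multiplied by $(\ii)^{2g-2+n}$. Make this rescaling, sum over $g$ with weight $\hbar^{2g}$, substitute $\bt(q,\hbar)$, and expand in $\hbar$ at fixed $x$. This expansion commutes with $L$ and preserves regularity in $x$.

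Since $(\ii)^{-n}(-1)^{g-1+n}=(\ii)^{2g-2+n}$, the forms obtained are the odd parts of the $\omega'_{g,n}$ at $p_\alpha$. The even parts are holomorphic, apart from the diagonal pole of $B$, which is already included. Terms pairing an odd part with an even part cancel, and terms with two even parts are $O(\zeta^2)d\zeta^2$.

Let $Q_{g,n}$ be the expression in large parentheses in the first two lines of \eqref{eq:TR}, formed with $\omega'$. Separating the terms which contain $\omega'_{0,1}$, we obtain
$$
Q_{g,n}-\big(\eta_0(p)-\eta_0(\bar p)\big)\,\omega'_{g,n}(p,p_2,\dots,p_n)=O(\zeta^2)\,d\zeta^2.
$$
Since $dx\wedge dy=\Omega$, the form $dy$ does not vanish at $p_\alpha$. So $\eta_0(p)-\eta_0(\bar p)$ has a zero of order exactly $2$. Therefore $\omega'_{g,n}$ has the same polar part as $Q_{g,n}/(\eta_0(p)-\eta_0(\bar p))$, which is an odd form.

Every $\theta\in\cN$ satisfies $\theta(p_1)=\sum_\alpha\Res_{p\to p_\alpha}\theta(p)\int_{p_\alpha}^pB(p_1,\cdot)$. Applying this to $\omega'_{g,n}-\delta_{n,1}\eta_g$ gives \eqref{eq:TR}. By induction on $2g-2+n$, we have $\omega'_{g,n}=\omega_{g,n}$.

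\smallskip
3. \emph{Expansion.} For $(g,n)\neq(0,2)$, Lemma \ref{lem:open} now gives
\begin{equation}\label{eq:coef}
[\omega_{g,n}]_{v_1,\dots,v_n}=\bJ_{g,n}[v_1,\dots,v_n]\prod_jD(v_j).
\end{equation}
By \eqref{eq:F} and \eqref{eq:bJ}, this is the required identity.

\smallskip
4. \emph{The annulus.} It remains to prove \eqref{eq:coef} for $B-B_0$. Let $v_j\in\cV_{\si_j}$, and let $\varepsilon\in\bC[[q]]$ be the difference of the two sides. By Lemma \ref{lem:open} and Proposition \ref{prop:S},
$$
[\theta^\alpha]_v=-\ii\,D(v)S_\alpha[v]/z_v.
$$
The first identity in \eqref{eq:Rauch} and Theorem \ref{thm:Giv}(ii) then give $(z_{v_1}+z_{v_2})\varepsilon=0$.

Suppose $z_{v_1}+z_{v_2}=0$, so that $\si_1\neq\si_2$. Recall that $E_v$ is a constant times $e^{(x-\kappa_\si)/z_v}$, and that $x(p_\alpha)=\nu_\alpha+\kappa_\si$ up to a constant. The second identity in \eqref{eq:Rauch} and Theorem \ref{thm:Giv}(ii) show that
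$$
e^{-\kappa_{\si_1}/z_{v_1}-\kappa_{\si_2}/z_{v_2}}\,\varepsilon=q^{\gamma^{\si_1}(v_1)-\gamma^{\si_2}(v_1)}\,\varepsilon
$$
is independent of $q$. The prefactor is a nonconstant monomial with nonnegative exponents, so $\varepsilon=0$.
\end{proof}

\begin{remark}\label{rem:special}
Let $\cY=[\bC^3/G]$ be Calabi-Yau, and let $\cA$ consist of all lattice points of height $1$ in the cone. The factor $c_2(v)w_1-c_1(v)w_2$ in \eqref{eq:disk} then cancels against a factor of $1/\Pi_v$. So both sides of the theorem are continuous in $u$ wherever $w_1w_2w_3\neq0$. Specializing to an integral framing gives the main theorem of \cite{FLZ1}, up to the sign conventions for the recursion kernel and the open variables.

If $\cY$ has no horizontal cones, Proposition \ref{prop:fiber} is not needed. The proof then also works with the ordinary exponential in \eqref{eq:star}, that is, with the uncorrected recursion and the mirror map $\bt(q,0)$.
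\end{remark}

\subsection{Necessity of the correction and of reducedness}

\begin{example}\label{ex}
Let $\cY=\bC\times\mathrm{Bl}_0\bC^2$, with generators $(1,0,0)$, $(0,1,1)$, $(0,0,1)$, $(0,1,0)$, and let $\cA$ consist of these. Then $\cS=\bC^2$, $H=1+X_2$, $f=X_1+qX_2$, and $\bt(q,0)=0$.

Two localization graphs contribute to the coefficient of $q$ in $J_{1,1}(0)$ at the univalent cone, according to which fixed point carries the genus one component. Their sum is
$$
\frac{u_1}{24(z+u_2)}-\frac{u_2^2}{24z}\Big(\frac{u_1}{z^2}+\frac{u_1}{zu_2}+\frac{u_1}{u_2^2}+\frac1z+\frac1{u_2}\Big).
$$
For $v=(1,0,0)$ we have $z_v=-u_1$ and $D(v)=-1/(u_1u_2)$. So the coefficient of $qE_v$ in $F_{1,1}(0)$ is $1/(24u_1(u_1-u_2))$. The uncorrected recursion gives coefficients which are regular for $u_1u_2\neq0$, so it misses the pole at $u_1=u_2$. This pole comes from $\eta_1$.
\end{example}

\begin{proposition}\label{prop:sharp}
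Let $\bC^3$ have nonzero weights $w_1,w_2,w_3$. Let $C$ be a compact connected Riemann surface with a meromorphic form $dx$ which has exactly one zero, and suppose that this zero is simple. If the Laplace transform of a fundamental bidifferential of $C$ is $\Theta_\alpha^{\otimes2}J_{0,2}(0)$, then $w_1+w_2+w_3=0$ or $w_i+w_j=0$ for some $i\neq j$.
\end{proposition}

\begin{proof}
A form cannot have a single simple pole. So $C=\bP^1$, and the poles of $dx$ have orders $(1,1,1)$, $(2,1)$ or $(3)$. In the first case $(C,dx)$ is a trivalent vertex curve, with weights $a_1+a_2+a_3=0$. In the second it is a univalent one, with weights $a_1,a,-a$. In the third, $x=\zeta^2/2$.

Set the second variable of the two-point function to zero. The hypothesis gives
$$
-zL\theta^\alpha=\exp\Big(\sum_{k\geq1}\frac{B_{2k}(0)}{2k(2k-1)}z^{2k-1}\sum_iw_i^{1-2k}\Big).
$$
The proof of Lemma \ref{lem:vertex} needs only nonzero weights, and it gives the same formula with the weights of the vertex curve. In the third case $-zL\theta^\alpha=1$. Thus $\sum_iw_i^{1-2k}=\sum_ja_j^{1-2k}$ for all $k\geq1$, with three, one or no terms on the right.

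It follows that the multiset of the $w_i$ and the $-a_j$ is invariant under negation. If no $w_i+w_j$ vanishes, the $w_i$ must be $a_1,a_2,a_3$, whose sum is zero.
\end{proof}

Suppose that $\cY$ is smooth, and that $\pi$ is a primitive character, regular on $\cY$, with non-reduced zero fiber. Then some chart has coprime heights $k_1,k_2,k_3\geq0$ with $k_1\geq2$. Generic weights with $\sum k_iw_i=0$ are nonzero and satisfy neither relation of Proposition \ref{prop:sharp}. In this sense \eqref{eq:hyp} cannot be weakened for smooth targets.

\begin{thebibliography}{BKMP10}

\bibitem[ACDKV]{ACDKV} M. Aganagic, M. Cheng, R. Dijkgraaf, D. Krefl, C. Vafa, \emph{Quantum geometry of refined topological strings}, JHEP 11 (2012), 019.

\bibitem[ABDKS]{ABDKS} A. Alexandrov, B. Bychkov, P. Dunin-Barkowski, M. Kazarian, S. Shadrin, \emph{Log topological recursion through the prism of $x-y$ swap}, Int. Math. Res. Not. (2024).

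\bibitem[BFFLS]{BFFLS} F. Bayen, M. Flato, C. Fronsdal, A. Lichnerowicz, D. Sternheimer, \emph{Deformation theory and quantization II}, Ann. Physics 111 (1978).

\bibitem[BS]{BS} G. Borot, S. Shadrin, \emph{Blobbed topological recursion: properties and applications}, Math. Proc. Cambridge Philos. Soc. 162 (2017).

\bibitem[BKMP09]{BKMP09} V. Bouchard, A. Klemm, M. Mari\~no, S. Pasquetti, \emph{Remodeling the B-model}, Comm. Math. Phys. 287 (2009).

\bibitem[BKMP10]{BKMP10} V. Bouchard, A. Klemm, M. Mari\~no, S. Pasquetti, \emph{Topological open strings on orbifolds}, Comm. Math. Phys. 296 (2010).

\bibitem[Bou]{Bou} P. Bousseau, \emph{Quantum mirrors of log Calabi-Yau surfaces and higher genus curve counting}, Compos. Math. 156 (2020).

\bibitem[BC]{BC} A. Brini, R. Cavalieri, \emph{Open orbifold Gromov-Witten invariants of $[\bC^3/\bZ_n]$: localization and mirror symmetry}, Selecta Math. 17 (2011).

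\bibitem[CV]{CV} L. Charles, S. V\~u Ng\d{o}c, \emph{Spectral asymptotics via the semiclassical Birkhoff normal form}, Duke Math. J. 143 (2008).

\bibitem[CCIT]{CCIT} T. Coates, A. Corti, H. Iritani, H.-H. Tseng, \emph{A mirror theorem for toric stacks}, Compos. Math. 151 (2015).

\bibitem[DOSS]{DOSS} P. Dunin-Barkowski, N. Orantin, S. Shadrin, L. Spitz, \emph{Identification of the Givental formula with the spectral curve topological recursion procedure}, Comm. Math. Phys. 328 (2014).

\bibitem[EO07]{EO07} B. Eynard, N. Orantin, \emph{Invariants of algebraic curves and topological expansion}, Commun. Number Theory Phys. 1 (2007).

\bibitem[EO15]{EO15} B. Eynard, N. Orantin, \emph{Computation of open Gromov-Witten invariants for toric Calabi-Yau 3-folds by topological recursion, a proof of the BKMP conjecture}, Comm. Math. Phys. 337 (2015).

\bibitem[FP]{FP} C. Faber, R. Pandharipande, \emph{Hodge integrals, partition matrices, and the $\lambda_g$ conjecture}, Ann. of Math. 157 (2003).

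\bibitem[FL]{FL} B. Fang, Z. Lan, \emph{All-genus mirror symmetry for the type-$D$ minimal resolution Calabi-Yau threefold}, arXiv:2611.11300.

\bibitem[FLM]{FLM} B. Fang, Z. Lan, J. Ma, \emph{Involution-equivariant topological recursion and mirror symmetry for the affine binary dihedral Calabi-Yau threefold}, arXiv:2607.07355.

\bibitem[FLYZ1]{FLYZ1} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong, \emph{Remodeling Conjecture with descendants}, arXiv:2504.15696.

\bibitem[FLYZ2]{FLYZ2} B. Fang, C.-C. M. Liu, S. Yu, Z. Zong, \emph{All-genus open mirror symmetry for toric Calabi-Yau 3-orbifolds with multiple branes}, arXiv:2609.12955.

\bibitem[FLZ1]{FLZ1} B. Fang, C.-C. M. Liu, Z. Zong, \emph{All genus open-closed mirror symmetry for affine toric Calabi-Yau 3-orbifolds}, Algebr. Geom. 7 (2020); arXiv:1310.4818.

\bibitem[FLZ2]{FLZ2} B. Fang, C.-C. M. Liu, Z. Zong, \emph{On the remodeling conjecture for toric Calabi-Yau 3-orbifolds}, J. Amer. Math. Soc. 33 (2020).

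\bibitem[FLZ3]{FLZ3} B. Fang, C.-C. M. Liu, Z. Zong, \emph{The Eynard-Orantin recursion and equivariant mirror symmetry for the projective line}, Geom. Topol. 21 (2017).

\bibitem[Fay]{Fay} J. Fay, \emph{Theta functions on Riemann surfaces}, Lecture Notes in Math. 352, Springer, 1973.

\bibitem[Giv]{Giv} A. Givental, \emph{Gromov-Witten invariants and quantization of quadratic Hamiltonians}, Mosc. Math. J. 1 (2001).

\bibitem[KL]{KL} S. Katz, C.-C. M. Liu, \emph{Enumerative geometry of stable maps with Lagrangian boundary conditions and multiple covers of the disc}, Adv. Theor. Math. Phys. 5 (2001).

\bibitem[KSU]{KSU} P. Kennedy-Hunt, Q. Shafi, A. Urundolil Kumaran, \emph{Refined curve counting with descendants and quantum mirrors}, arXiv:2502.17236.

\bibitem[LYZ]{LYZ} Z. Lan, J. Yu, Z. Zong, \emph{All genus open mirror symmetry for footballs}, arXiv:2608.29067.

\bibitem[Mil]{Mil} T. Milanov, \emph{The Eynard-Orantin recursion for the total ancestor potential}, Duke Math. J. 163 (2014).

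\bibitem[Ro]{Ro} D. Ross, \emph{Localization and gluing of orbifold amplitudes: the Gromov-Witten orbifold vertex}, Trans. Amer. Math. Soc. 366 (2014).

\bibitem[Ts]{Ts} H.-H. Tseng, \emph{Orbifold quantum Riemann-Roch, Lefschetz and Serre}, Geom. Topol. 14 (2010).

\bibitem[YZ]{YZ} J. Yu, Z. Zong, \emph{All genus open mirror symmetry for the projective line}, arXiv:2507.15187.

\bibitem[Zo]{Zo} Z. Zong, \emph{Equivariant Gromov-Witten theory of GKM orbifolds}, arXiv:1604.07270.

\end{thebibliography}

\end{document}
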